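# On the Possible Sizes of Divisible Parts of Quotient Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a reduced abelian group whose quotients by countable subgroups have countable divisible parts. Blass showed that, for a subgroup $K$ of uncountable cardinality $\kappa$, the divisible part of $G/K$ has at most $\operatorname{cf}([\kappa]^\omega)$ elements. We prove in ZFC that, below the first fixed point of the aleph function, this bound is optimal to within one cardinal, and that it is attained unless it is the successor of a singular cardinal.

## Introduction

Call a reduced abelian group $G$ *countably starred* if the divisible part $\operatorname{Div}(G/C)$ is countable for every countable subgroup $C$. Irwin asked whether a torsion-free group of this kind must satisfy $|\operatorname{Div}(G/K)|\le|K|$ for all subgroups $K$. To measure how badly the inequality can fail, put, for uncountable $\kappa$,
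$$\operatorname{Sp}(\kappa)=\{\lambda>\kappa:\ \lambda=|\operatorname{Div}(G/K)|\text{ for some countably starred }G\text{ and }K\le G\text{ with }|K|=\kappa\}.$$
Write $c(\kappa)$ for $\operatorname{cf}([\kappa]^\omega)$, the least size of a family of countable sets such that each countable subset of $\kappa$ is included in one of them.

Blass [1] proved that no member of $\operatorname{Sp}(\kappa)$ exceeds $c(\kappa)$. He deduced that $\operatorname{Sp}(\aleph_\omega)$ lies below $\aleph_{\omega_4}$, and that a covering hypothesis gives $\operatorname{Sp}(\kappa)\subseteq\{\kappa^+\}$ for all $\kappa$. In the other direction he gave one example: $\square_{\aleph_\omega}$ implies $\aleph_{\omega+1}\in\operatorname{Sp}(\aleph_\omega)$. The families of countable sets behind that example have since been studied as *sparse* families [5] and as *locally countable* families [6]. Instances of Chang's conjecture exclude them; see [7] and [3].

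We shall show that lower bounds matching Blass's upper bound need no special hypothesis. In particular, it is a theorem of ZFC that $\operatorname{Sp}(\aleph_\omega)$ contains every cardinal strictly between $\aleph_\omega$ and $c(\aleph_\omega)$. We also find the exact hypothesis for Blass's example, at all cardinals, and the exact hypothesis for the bounds he derived from covering.

Our main results are collected below. Throughout the table, $\lambda>\kappa$, and a *fixed point* is a cardinal $\rho=\aleph_\rho$.

| $\kappa$ | Conclusion | Hypothesis |
|---|---|---|
| Arbitrary | $\lambda\in\operatorname{Sp}(\kappa)$ | Exactly when Blass's principle $\mathrm{CP}(\lambda\to\kappa)$ fails |
| Below the first fixed point | $\lambda\in\operatorname{Sp}(\kappa)$ for all $\lambda<c(\kappa)$ | None |
| Below the first fixed point | $\lambda=c(\kappa)$ is in $\operatorname{Sp}(\kappa)$ | $\lambda$ is not the successor of a singular cardinal |
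| Below the first fixed point, with $c(\kappa)=\nu^+$ and $\operatorname{cf}\nu=\omega$ | $\lambda=\nu^+$ is in $\operatorname{Sp}(\kappa)$ | Exactly when $\mathrm{CP}(\nu^+\to\nu)$ fails |
| All $\kappa$ at once | $\operatorname{Sp}(\kappa)\subseteq\{\kappa^+\}$ | Exactly when $c(\kappa)\le\kappa^+$ for all $\kappa$ |

Theorems 10 and 11 cover more cardinals than the table does. The cases we cannot decide are listed at the end.

The set-theoretic tools are Shelah's. It is a known part of his pcf theory that large pseudopowers yield families of functions with strong freeness properties [10, Chapter II] (see also [2]). Kojman, Milovich and Spadaro [5] use good scales to build sparse families. Proposition 7 is a version of these arguments, in the form that we need for Proposition 9.

## 1. Background

All groups are abelian, and $\kappa$ is always uncountable.

A family $(X_i)_{i\in I}$ of countable sets is *sparse* if $\bigcup_{i\in Z}X_i$ is uncountable for every uncountable $Z\subseteq I$. We say that $\kappa$ *carries* $\lambda$ if there is a sparse family of subsets of $\kappa$ indexed by $\lambda$. This relation persists when $\kappa$ is increased or $\lambda$ is decreased, and singletons show that $\kappa$ carries $\kappa$. For $\lambda>\kappa$, the compression principle $\mathrm{CP}(\lambda\to\kappa)$ of [1] says that $\kappa$ does not carry $\lambda$.

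**Proposition 1** (Blass [1, Propositions 4 and 8]). *If $\lambda\in\operatorname{Sp}(\kappa)$, then $\kappa$ carries $\lambda$. If $\kappa$ carries $\lambda$, then $\lambda\le c(\kappa)$.*

We shall use two ways of combining sparse families.

**Proposition 2.**

1. *If $\kappa$ carries $\nu$ and $\nu$ carries $\lambda$, then $\kappa$ carries $\lambda$.*
2. *If $\lambda$ is singular and $\kappa$ carries all smaller cardinals, then $\kappa$ carries $\lambda$.*

*Proof.* (1) If $(X_i)_{i<\nu}$ is sparse on $\kappa$ and $(Y_\alpha)_{\alpha<\lambda}$ is sparse on $\nu$, then the sets $\bigcup_{i\in Y_\alpha}X_i$ form a sparse family on $\kappa$.

(2) Write $\lambda=\sum_{i<\operatorname{cf}\lambda}\lambda_i$ with each $\lambda_i<\lambda$. Choose sparse families $(Y_i)_{i<\operatorname{cf}\lambda}$ and $(X^i_\alpha)_{\alpha<\lambda_i}$ on $\kappa$. An uncountable set of pairs $(i,\alpha)$ either has uncountably many first coordinates or has uncountably many members with the same first coordinate. Hence the sets $Y_i\cup X^i_\alpha$ form a sparse family. ∎

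For a singular cardinal $\mu$, consider the pairs $(a,D)$ in which $a$ is a set of regular cardinals cofinal in $\mu$, $|a|=\operatorname{cf}\mu$, and $D$ is an ultrafilter on $a$ containing no bounded set. The pseudopower $\operatorname{pp}(\mu)$ is the supremum of the cofinalities of the linear orders $\prod a/D$.

For any uncountable $\mu$, let $\operatorname{cov}(\mu)$ be the least size of a family of subsets of $\mu$, each of cardinality less than $\mu$, such that every countable subset of $\mu$ is included in one of them. In Shelah's notation this is $\operatorname{cov}(\mu,\mu,\aleph_1,2)$.

The next proposition contains all the pcf theory that we assume.

**Proposition 3** (Shelah). *Let $\mu$ be a singular cardinal of cofinality $\omega$.*

1. *Every successor cardinal $\lambda$ with $\mu<\lambda\le\operatorname{pp}(\mu)$ is the cofinality of $\prod a/D$ for some pair $(a,D)$ as above.*
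2. *If $\mu=\aleph_\delta>\delta$, then $\operatorname{cov}(\mu)=\operatorname{pp}(\mu)<\aleph_{|\delta|^{+4}}$.*
3. *Suppose that $\nu>\mu$, and that $\operatorname{pp}(\eta)\le\nu$ for every cardinal $\eta$ of cofinality $\omega_1$ with $\mu<\eta\le\nu$. Then there is a family of at most $\nu$ subsets of $\nu$, each of cardinality less than $\mu$, such that every subset of $\nu$ of size $\aleph_1$ is covered by countably many of its members.*

*Proof.* These are in [10]. Part (1) is the "no holes" theorem, II.2.3. Part (2) is IX.3.7 together with IX.2.2. Part (3) is the "cov vs. pp" theorem, II.5.4, applied to $\operatorname{cov}(\nu,\mu,\aleph_2,\aleph_1)$. ∎

**Proposition 4.** *Let $\lambda$ be regular with $\kappa<\lambda\le c(\kappa)$, and let $\mu$ be the least cardinal with $c(\mu)\ge\lambda$. Then $\mu$ is singular of cofinality $\omega$. If $\mu$ is not a fixed point, then $\lambda\le\operatorname{pp}(\mu)$ and $\lambda$ is a successor cardinal.*

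*Proof.* Clearly $\omega<\mu\le\kappa$. Since $\lambda$ is regular, $\sup_{\rho<\mu}c(\rho)<\lambda$. As
$$c(\mu)\le\operatorname{cov}(\mu)\cdot\sup_{\rho<\mu}c(\rho),$$
we get $\operatorname{cov}(\mu)\ge\lambda>\mu$. If $\mu$ had uncountable cofinality, its proper initial segments would witness $\operatorname{cov}(\mu)\le\mu$. So $\operatorname{cf}\mu=\omega$.

If $\mu=\aleph_\delta>\delta$, then Proposition 3(2) gives $\lambda\le\operatorname{pp}(\mu)<\aleph_{|\delta|^{+4}}$. Since $|\delta|^{+4}<\mu<\lambda$, we have $\lambda<\aleph_\lambda$. So the regular cardinal $\lambda$ is a successor. ∎

## 2. A Quotient from Any Sparse Family

The example in [1, Theorem 12] starts from a sparse family with additional almost-disjointness properties, obtained from $\square_{\aleph_\omega}$. Sparseness alone turns out to be enough. We use the familiar device of attaching a divisibility chain to each of a set of branches through a tree. Placing these chains inside a product of copies of $\mathbb Z$ makes the verification short.

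**Theorem 5.** *For $\lambda>\kappa$, the following are equivalent.*

1. *$\lambda\in\operatorname{Sp}(\kappa)$.*
2. *$\kappa$ carries $\lambda$.*
3. *There is a countably starred group $G$ with $\mathbb Z^{(\kappa)}\le G\le\mathbb Z^\kappa$ and $G/\mathbb Z^{(\kappa)}\cong\mathbb Q^{(\lambda)}$.*

*Proof.* Proposition 1 says that (1) implies (2), and (3) plainly implies (1).

Assume (2). A sparse family repeats each set only countably often, so we may take it to consist of $\lambda$ distinct nonempty sets. Enumerating each of them, we obtain a set $F$ of $\lambda$ functions $x:\omega\to\kappa$ such that
$$F\cap Y^\omega\text{ is countable for every countable }Y\subseteq\kappa.\tag{$*$}$$

Let $T=\kappa^{<\omega}$, a set of size $\kappa$. Let $K=\mathbb Z^{(T)}$, with basis $(e_t)_{t\in T}$. For $x\in F$ and $n<\omega$, let $y_{x,n}\in\mathbb Z^T$ take the value $m!/n!$ at $x{\restriction}m$ for each $m\ge n$, and the value $0$ elsewhere. Then
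$$y_{x,n}=e_{x\restriction n}+(n+1)\,y_{x,n+1}.$$
Let $G\le\mathbb Z^T$ be generated by $K$ and all the $y_{x,n}$. It is reduced, and each of its elements has countable support.

By the displayed relation, every $g\in G$ can be written as
$$g=k+\sum_{x\in s}r_x\,y_{x,n},$$
where $k\in K$, $n<\omega$, $s\subseteq F$ is finite, and the $r_x$ are nonzero integers. Two distinct members of $F$ have only finitely many common initial segments. So, for each $x\in F$, the number $g(x{\restriction}m)/m!$ is constant for all large $m$. Call this constant $q_x(g)$. It equals $r_x/n!$ if $x\in s$, and $0$ otherwise. Thus
$$q=(q_x)_{x\in F}:G\longrightarrow\mathbb Q^{(F)}$$
is a homomorphism with kernel $K$. It is onto, because $q(y_{x,n})$ is $1/n!$ times the basis vector indexed by $x$.

It remains to see that $G$ is countably starred. Let $C\le H\le G$, with $C$ countable and $H/C$ divisible. Let $S\subseteq T$ be the union of the supports of the elements of $C$, and let $Y$ be the set of ordinals occurring in members of $S$. Both sets are countable.

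For $t\notin S$, evaluation at $t$ induces a homomorphism $H/C\to\mathbb Z$, which must be zero. Hence every element of $H$ is supported in $S$, and in particular $H\cap K$ is countable. If $g\in H$ and $q_x(g)\neq0$, then $x{\restriction}m\in S$ for all large $m$, so $x\in Y^\omega$. By $(*)$, the image $q[H]$ is countable. Therefore $H$ is countable. ∎

## 3. Some Large Sparse Families

Our first two constructions produce families of size $\nu^+$ for regular $\nu$. Both use the following observation, which underlies Shelah's partial squares at successors of regular cardinals [9].

**Lemma 6.** *Let $\nu>\omega_1$ be regular. There are sets $A^i_\beta\subseteq\beta$ of size less than $\nu$, for $\beta<\nu^+$ and $i<\nu$, with the following property. If $B\subseteq\delta<\nu^+$ and $|B|=\aleph_1$, then for some $i$ we have $B\subseteq A^i_\delta$ and*
$$A^i_\delta\cap\beta=A^i_\beta\quad\text{for all }\beta\in A^i_\delta.$$

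*Proof.* Let $(A^i_\beta)_{i<\nu}$ be a continuous nondecreasing sequence of sets of size less than $\nu$ with union $\beta$. For each $\beta<\delta$, the equation $A^i_\delta\cap\beta=A^i_\beta$ holds for a club of $i<\nu$. By diagonal intersection, there is a club of $i$ for which it holds for all $\beta\in A^i_\delta$. Any sufficiently large such $i$ will do. ∎

With these sets fixed, we copy each $Q\subseteq\nu$ into $A^i_\beta$ by putting
$$Q^{\beta,i}=\{\gamma\in A^i_\beta:\operatorname{otp}(A^i_\beta\cap\gamma)\in Q\}.$$
For $\delta$ and $i$ as in the lemma,
$$Q^{\delta,i}\cap\beta=Q^{\beta,i}\quad\text{for all }\beta\in A^i_\delta.\tag{$**$}$$

**Proposition 7.** *Let $a$ be a countable set of uncountable regular cardinals, and let $D$ be an ultrafilter on $a$. Suppose that $\prod a/D$ has cofinality $\nu^+$, where $\nu>\omega_1$ is regular. Then there is a function $r:\prod a\to\nu^+$ such that:*

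1. *if $f\le g$ pointwise, then $r(f)\le r(g)$;*
2. *the range of $r$ is unbounded in $\nu^+$;*
3. *for each countable set $Y$ of ordinals, $r$ takes only countably many values on the functions with range included in $Y$.*

*Consequently $\sup a$ carries $\nu^+$.*

*Proof.* For each $\varepsilon<\nu$ of cofinality $\omega_1$, fix a cofinal set $L_\varepsilon\subseteq\varepsilon$ of order type $\omega_1$. For $\beta<\nu^+$, let $\mathcal P_\beta$ consist of those sets $(L_\varepsilon)^{\beta,i}$ that are countable. Then $|\mathcal P_\beta|\le\nu$.

The product $\prod a$ is closed under countable pointwise suprema. So we can choose a $<_D$-increasing cofinal sequence $(h_\alpha)_{\alpha<\nu^+}$ in $\prod a$ such that
$$\sup_{\gamma\in P}h_\gamma<_Dh_{\beta+1}\quad\text{for all }P\in\mathcal P_\beta.$$
Let $r(f)$ be the least $\alpha$ with $f<_Dh_\alpha$. Properties (1) and (2) are immediate.

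Suppose (3) fails for $Y$. Choose functions $f_\xi$, for $\xi<\omega_1$, with ranges in $Y$ and with $r(f_\xi)$ strictly increasing. Let $\delta=\sup_\xi r(f_\xi)$. Apply Lemma 6 to the set of these values, obtaining $i$. The ordinal $\varepsilon=\operatorname{otp}(A^i_\delta)$ is less than $\nu$ and has cofinality $\omega_1$. So
$$E=(L_\varepsilon)^{\delta,i}$$
is cofinal in $\delta$ and has order type $\omega_1$. By $(**)$, $E\cap\beta\in\mathcal P_\beta$ for all $\beta\in E$.

For $\beta\in E$, put
$$u_\beta=\sup_{\gamma\in E\cap\beta}h_\gamma,\qquad W_\beta=\{(\rho,y)\in a\times Y:y<u_\beta(\rho)\}.$$
The sets $W_\beta$ form a nondecreasing $\omega_1$-sequence of subsets of a countable set. Fix $\beta\in E$ from which on this sequence is constant. Choose $\xi$ with $r(f_\xi)>\beta+1$, and then $\gamma<\beta'$ in $E$ with $r(f_\xi)\le\gamma$. Then
$$u_\beta<_Dh_{\beta+1}\le_Df_\xi<_Dh_\gamma\le u_{\beta'}.$$
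So $u_\beta(\rho)<f_\xi(\rho)<u_{\beta'}(\rho)$ for some $\rho\in a$. The pair $(\rho,f_\xi(\rho))$ belongs to $W_{\beta'}\setminus W_\beta$, a contradiction.

For the last assertion, choose $\nu^+$ functions with distinct values of $r$. By (3), their ranges form a sparse family. ∎

The second construction uses the size of $c(\mu)$ directly, with no scale. For this reason it is available at fixed points as well.

**Proposition 8.** *Let $\nu$ be regular with $\kappa\le\nu<c(\kappa)$, and let $\mu$ be least with $c(\mu)>\nu$. Suppose that $\operatorname{pp}(\eta)\le\nu$ for every cardinal $\eta$ of cofinality $\omega_1$ between $\mu$ and $\nu$. Then $\mu$ carries $\nu^+$.*

*Proof.* By Proposition 4, $\mu$ is singular of cofinality $\omega$, so $\nu>\mu>\omega_1$. Let $\mathcal P$ be a family as in Proposition 3(3). By the minimality of $\mu$, each $P\in\mathcal P$ has a cofinal family of at most $\nu$ countable subsets. Let $\mathcal Q$ be the union of these families, so that $|\mathcal Q|\le\nu$.

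By recursion on $\alpha<\nu^+$, choose a countable $X_\alpha\subseteq\mu$ that is included in none of the sets
$$\bigcup_{\gamma\in Q^{\alpha,i}}X_\gamma\qquad(Q\in\mathcal Q,\ i<\nu).$$
This is possible because these sets are countable and there are at most $\nu<c(\mu)$ of them.

Suppose that $B\subseteq\nu^+$ has order type $\omega_1$ and that $\bigcup_{\alpha\in B}X_\alpha$ is countable. Let $\delta=\sup B$, take $i$ as in Lemma 6, and put $\pi(\gamma)=\operatorname{otp}(A^i_\delta\cap\gamma)$ for $\gamma\in B$. Countably many members of $\mathcal P$ cover $\pi[B]$. After passing to an uncountable subset of $B$, we may assume that a single member does.

Choose a countable $B_0\subseteq B$ with $\bigcup_{\gamma\in B_0}X_\gamma=\bigcup_{\gamma\in B}X_\gamma$. Then choose $Q\in\mathcal Q$ including $\pi[B_0]$, and $\alpha\in B$ above all members of $B_0$. By $(**)$, $B_0\subseteq Q^{\alpha,i}$. Hence $X_\alpha\subseteq\bigcup_{\gamma\in Q^{\alpha,i}}X_\gamma$, contrary to its choice. ∎

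The third construction combines many of the functions given by Proposition 7 in order to reach the successor of a singular cardinal.

**Proposition 9.** *Let $\kappa$ be either $\aleph_\omega$ or a strong limit cardinal of cofinality $\omega$. Suppose that $\kappa<\nu\le\operatorname{pp}(\kappa)$ and $\omega_1<\operatorname{cf}\nu<\kappa$. Then $\kappa$ carries $\nu^+$.*

*Proof.* Let $\theta=\operatorname{cf}\nu$, and let $(\nu_i)_{i<\theta}$ be an increasing sequence of regular cardinals above $\kappa$ with supremum $\nu$. By Proposition 3(1), each $\nu_i^+$ is the cofinality of some $\prod a_i/D_i$, where $a_i$ is a countable set of regular cardinals below $\kappa$. Since $D_i$ contains no bounded set, we may assume $\min a_i>\theta$.

Let $r_i:\prod a_i\to\nu_i^+$ be given by Proposition 7, and let $a=\bigcup_{i<\theta}a_i$. For $f\in\prod a$, we abbreviate $r_i(f{\restriction}a_i)$ to $r_i(f)$.

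We define $f_\alpha\in\prod a$ by recursion on $\alpha<\nu^+$. Write $\alpha$ as a nondecreasing union $\bigcup_{i<\theta}Z_i$ with $|Z_i|\le\nu_i$. For each $i$, choose $g_i\in\prod a_i$ such that $r_i(g_i)>r_i(f_\beta)$ for all $\beta\in Z_i$. Put
$$f_\alpha(\rho)=\sup\{g_i(\rho):i<\theta,\ \rho\in a_i\}.$$
This is less than $\rho$, because $\rho>\theta$ is regular. By the monotonicity of the $r_i$, whenever $\beta<\alpha$ we have
$$r_i(f_\beta)<r_i(f_\alpha)\quad\text{for all sufficiently large }i<\theta.$$

Fix cardinals $\kappa_n$ increasing to $\kappa$, and put
$$X_\alpha=\{f_\alpha{\restriction}(a\cap\kappa_n):n<\omega\}.$$
These are countable subsets of $\bigcup_n\prod(a\cap\kappa_n)$. That set has size at most $\kappa$, since either $\kappa$ is a strong limit or each $a\cap\kappa_n$ is finite.

Suppose that $|B|=\aleph_1$ and that $\bigcup_{\alpha\in B}X_\alpha$ is countable. Then $\{f_\alpha(\rho):\alpha\in B\}$ is countable for each $\rho\in a$. Since $\theta>\omega_1$ is regular, there is a single $i$ for which the values $r_i(f_\alpha)$, $\alpha\in B$, are distinct. But the functions $f_\alpha{\restriction}a_i$, for $\alpha\in B$, all have range in the countable set $\{f_\alpha(\rho):\alpha\in B,\ \rho\in a_i\}$. This contradicts Proposition 7(3). ∎

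## 4. Divisible Parts of Quotients Can Be Very Large

We now convert these families into groups. The first result applies to arbitrary $\kappa$.

**Theorem 10.** *Let $\nu$ be regular with $\kappa\le\nu<c(\kappa)$, and let $\mu$ be least with $c(\mu)>\nu$. Then $\operatorname{Sp}(\kappa)$ contains every cardinal $\lambda$ with $\kappa<\lambda\le\nu^+$, provided that at least one of the following holds.*

1. *$\mu$ is not a fixed point.*
2. *$\operatorname{pp}(\mu)>\nu$.*
3. *$\operatorname{pp}(\eta)\le\nu$ for every cardinal $\eta$ of cofinality $\omega_1$ between $\mu$ and $\nu$.*

*Proof.* By Proposition 4, $\mu$ is singular of cofinality $\omega$, and (1) implies (2). Under (2), Propositions 3(1) and 7 show that $\mu$ carries $\nu^+$. Under (3), Proposition 8 shows the same. Since $\mu\le\kappa$, Theorem 5 applies. ∎

The hypothesis on fixed points in the next theorem holds for every $\kappa$ below the first fixed point, and for every strong limit $\kappa$ that is not a fixed point. If $c(\kappa)=\kappa$, then $\operatorname{Sp}(\kappa)$ is empty by Proposition 1, so we leave that case aside.

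**Theorem 11.** *Suppose that $c(\kappa)>\kappa$, and that $c(\rho)\le\kappa$ for every fixed point $\rho\le\kappa$.*

1. *$\operatorname{Sp}(\kappa)$ contains every cardinal strictly between $\kappa$ and $c(\kappa)$, and no cardinal above $c(\kappa)$.*
2. *If $c(\kappa)$ is not the successor of a singular cardinal, then $c(\kappa)\in\operatorname{Sp}(\kappa)$.*
3. *If $c(\kappa)=\nu^+$ with $\operatorname{cf}\nu=\omega$, then $c(\kappa)\in\operatorname{Sp}(\kappa)$ if and only if $\mathrm{CP}(\nu^+\to\nu)$ fails.*
4. *If $c(\kappa)=\nu^+$ with $\operatorname{cf}\nu>\omega_1$, and $\kappa$ is $\aleph_\omega$ or a strong limit, then $c(\kappa)\in\operatorname{Sp}(\kappa)$.*

*Proof.* By Theorem 5, it suffices to decide which cardinals $\kappa$ carries. The upper bound is Proposition 1.

If $\lambda$ is regular and $\kappa<\lambda\le c(\kappa)$, then the least $\mu$ with $c(\mu)\ge\lambda$ is not a fixed point, by hypothesis. So $\lambda$ is a successor cardinal, by Proposition 4. For the same reason, Theorem 10(1) shows that $\kappa$ carries $\nu^+$ for every regular $\nu$ with $\kappa\le\nu<c(\kappa)$. By Proposition 2(2), it also carries every singular cardinal at most $c(\kappa)$. This proves (1). It proves (2) as well, because $c(\kappa)$ is not a regular limit cardinal.

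In (3), we have $\kappa\le\nu$, and $\kappa$ carries $\nu$. So, by Proposition 2(1), $\kappa$ carries $\nu^+$ if and only if $\nu$ does.

In (4), we may assume by (2) that $\nu$ is singular. Here $c(\rho)<\kappa$ for all $\rho<\kappa$, so Proposition 4, applied to $\lambda=\nu^+$, has $\mu=\kappa$. Thus $\kappa=\aleph_\delta$ has cofinality $\omega$, $\delta<\kappa$, and
$$\kappa<\nu<\operatorname{pp}(\kappa)<\aleph_{|\delta|^{+4}}.$$
It follows that $\operatorname{cf}\nu<|\delta|^{+4}<\kappa$, and Proposition 9 applies. ∎

The loss of one cardinal in (1) cannot be avoided in ZFC. We always have $c(\aleph_\omega)>\aleph_\omega$, but $\operatorname{Sp}(\aleph_\omega)$ is empty under Chang's conjecture for $(\aleph_{\omega+1},\aleph_\omega)$ [1, Theorem 10(4)], which is consistent relative to large cardinals [7].

For subgroups of size $\aleph_\omega$, the theorem has the following consequence.

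**Corollary 12.** *Let $\gamma>\omega$ be a limit ordinal. The inequality $|\operatorname{Div}(G/K)|<\aleph_\gamma$ holds for all countably starred $G$ and all $K\le G$ of size $\aleph_\omega$ if and only if $\operatorname{cf}([\aleph_\omega]^\omega)<\aleph_\gamma$.*

*Proof.* One direction is Proposition 1. If $c(\aleph_\omega)\ge\aleph_\gamma$, then $\aleph_\gamma\in\operatorname{Sp}(\aleph_\omega)$ by Theorem 11(1) or (2). ∎

So lowering the bound $\aleph_{\omega_4}$ of [1, Theorem 10(5)] to a smaller limit cardinal is the same problem as lowering Shelah's bound on $\operatorname{cf}([\aleph_\omega]^\omega)$ to that cardinal.

The bound cannot be lowered past $\aleph_{\omega_1}$. For each infinite countable $\alpha$, it is consistent relative to large cardinals that $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}=\aleph_{\alpha+2}$; see [4]. In any such model $c(\aleph_\omega)=\aleph_{\alpha+2}$. Hence some countably starred group has a divisible quotient of size $\aleph_{\alpha+2}$ by a subgroup of size $\aleph_\omega$.

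Finally, we identify the weakest hypothesis that can replace the covering lemma in [1, Theorem 10(2) and (3)]. Condition (1) below is a known form of Shelah's strong hypothesis; see [8].

**Corollary 13.** *The following are equivalent.*

1. *$c(\kappa)\le\kappa^+$ for all $\kappa$.*
2. *$\operatorname{Sp}(\kappa)=\varnothing$ whenever $\operatorname{cf}\kappa>\omega$.*
3. *$\operatorname{Sp}(\kappa)\subseteq\{\kappa^+\}$ whenever $\operatorname{cf}\kappa=\omega$.*

*In particular, an affirmative answer to Irwin's question implies (1).*

*Proof.* Assume (1). If $\operatorname{cf}\kappa>\omega$, then every countable subset of $\kappa$ is bounded, and so $c(\kappa)=\kappa$. Proposition 1 now gives (2) and (3).

If (1) fails, let $\mu$ be least with $c(\mu)>\mu^+$. Then $c(\rho)\le\mu$ for all $\rho<\mu$, so $\mu$ has cofinality $\omega$ by Proposition 4. Proposition 8 applies with $\kappa=\mu$ and $\nu=\mu^+$, its assumption on pseudopowers being vacuous. Thus $\mu$ carries $\mu^{++}$, and so does $\mu^+$. By Theorem 5, $\mu^{++}$ belongs to both $\operatorname{Sp}(\mu)$ and $\operatorname{Sp}(\mu^+)$, with torsion-free witnesses. Hence (3) and (2) both fail. ∎

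Two questions separate these results from a complete description of $\operatorname{Sp}(\kappa)$.

First, we do not know whether Theorem 11(1) holds without the hypothesis on fixed points. By Theorem 10, a counterexample would require a fixed point $\mu$ of cofinality $\omega$ with $\operatorname{pp}(\mu)<\operatorname{cov}(\mu)$, together with a large pseudopower at a greater cardinal of cofinality $\omega_1$.

Second, when $c(\kappa)$ is the successor of a singular cardinal $\nu$ of uncountable cofinality, we have shown that it belongs to $\operatorname{Sp}(\kappa)$ only under the assumptions of Theorem 11(4). For $\kappa=\aleph_\omega$, the one remaining case is $\operatorname{cf}\nu=\omega_1$, which can arise only if $c(\aleph_\omega)>\aleph_{\omega_1}$.
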